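\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sv}{\mathsf s}

\begin{document}

\title{Quantum Localization in Ultra-Small-World Geometric Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the geometric network model $\mathbb S^1$ have suggested that single-particle states are extended whenever the network is a small world. We prove that this picture fails for large networks. Let the inverse temperature be any $\beta>2$ and the degree exponent any $\gamma>2$, at any average degree. Then the Green's function is square summable at almost every energy, and its weight beyond distance $L$ is at most $L^{2-\min(\beta,\gamma)+o(1)}$. There is no absolutely continuous spectrum, and arbitrarily weak continuous onsite disorder makes the spectrum pure point. In finite networks, large gaps between levels are asymptotically at least as likely as for Poisson levels, which excludes Wigner-Dyson statistics on every set of energies of positive measure. The results cover the whole ultra-small-world range $2<\gamma<3$. The hubs that shorten the paths are too far off resonance to carry waves.
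\end{abstract}

\keywords{Localization, Complex network, Small-world property}
\maketitle

\textit{Introduction} --
Interference can stop a quantum particle in a medium where a classical one would diffuse \cite{Anderson}. In a network the disorder may be the wiring itself, and one would like to know which structural features decide between localized and extended states. The $\mathbb S^1$ model \cite{Serrano,Krioukov} suits this question, because its exponents $\beta$ and $\gamma$ tune it from a lattice-like graph to an ultra-small world. Lewenstein-Sanpera \textit{et al.} \cite{LGSJ} diagonalized such networks with a few thousand nodes. They found Poisson level statistics for $\beta>2$, $\gamma>3$, and those of the Gaussian orthogonal ensemble (GOE) in all the small-world regimes, including $\beta=10.01$, $\gamma=2.21$. They proposed that localization follows the loss of the small-world property. Classical results point the same way. For $\beta>2$, $\gamma>3$ the infinite network breaks into finite clusters \cite{GLM}, so localization is automatic. For $\gamma<3$ there is a giant component with doubly logarithmic distances \cite{BKL}, and the random walk on the infinite cluster is transient \cite{GHMM}.

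For long-range systems in one dimension, localization at weak disorder has been proved by the barrier method of Simon and Spencer \cite{SS}. It was developed by Jak\v si\'c and Molchanov \cite{JM} and recently by Jiang and Shi \cite{JS}, whose work is the closest to ours in technique. They factorize the hopping across a cut and apply a weak-$L^1$ resolvent bound \cite{AENSS}, as we do. These works treat bounded, translation-invariant hopping in a random potential. A network with $\gamma<3$ needs no potential to be disordered, has unbounded degrees, and has infinitely many links of unit strength passing over every point. For heterogeneous networks without geometry, semilocalization has been proved near the spectral edge \cite{BK}.

In this letter, we prove that $\mathbb S^1$ networks with $\beta>2$ are localized at almost every energy for all $\gamma>2$. This includes the ultra-small-world networks with $\beta>2$ that were classified as extended in Ref.~\cite{LGSJ}. The main new ingredient is a resolvent bound that weights each node by the inverse of its hidden degree. With it, an empty stretch of the similarity space becomes a barrier, however many links pass over it. Complete proofs are in the appendices.\\

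\textit{Geometric Complex Network} --
Node positions $x_u$ form a Poisson process of unit density on a circle of length $N$. The number of nodes is thus Poisson with mean $N$. The hidden degrees $\kappa_u\ge1$ are independent, with density $(\gamma-1)\kappa^{-\gamma}$. Two nodes at distance $d_{uv}$ are linked, independently of other pairs, with probability
\begin{equation}
p_{uv}=f\Big(\frac{d_{uv}}{\mu\kappa_u\kappa_v}\Big),\qquad f(t)=\frac1{1+t^\beta}.
\end{equation}
The average degree is proportional to $\mu$. Throughout, $2<\beta<\infty$, $\gamma>2$ and $\mu>0$ are arbitrary and fixed.

As $N\to\infty$, the network seen from a typical node converges locally to the same model on the real line, with an extra node $o$ at the origin \cite{HHM}. By the Mecke formula \cite{LP}, a property that holds almost surely at $o$ holds almost surely at every node of the network on the line.\\

\textit{Single Particle Model} --
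We study the tight-binding Hamiltonian
\begin{equation}
H=A+U ,
\end{equation}
where $A$ is the adjacency matrix. The size and sign of the hopping are absorbed in the energy. The onsite energies $U_u$ are bounded, independent and identically distributed, and $U=0$ is the model of Ref.~\cite{LGSJ}.

We use two facts about local limits of finite graphs \cite[Sec.~2]{Bordenave}. The operator $A$ on the limit is almost surely essentially self-adjoint on finitely supported vectors. The mean eigenvalue distributions of the finite graphs converge weakly to the density of states $\nu$, which is the mean spectral measure of $A$ at $o$.

Our first diagnostic is the Green's function $(H-E)^{-1}\delta_o$ at real energy $E$. Its squared norm is $\int(\lambda-E)^{-2}d\varrho_o(\lambda)$, where $\varrho_o$ is the spectral measure of $H$ at $o$. Suppose this is finite for almost every $E$. Then the imaginary part of the resolvent vanishes almost everywhere on the real axis, so $\varrho_o$ has no absolutely continuous part. By the Simon-Wolff theorem \cite{SW}, the spectral measure of $H+t|o\rangle\langle o|$ at $o$ is moreover pure point for almost every $t$.

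Our second diagnostic is the probability that an interval contains no level. For an interval of $s$ mean spacings it equals $e^{-s}$ for Poisson levels, and it decays like a Gaussian in $s$ for the GOE \cite{Mehta}.\\

\textit{Localization on Complex Networks} --
We begin with the infinite network.

\smallskip
\noindent\textbf{Theorem 1.} \textit{Almost surely, for Lebesgue-almost every real $E$, the equation $(H-E)\psi=\delta_o$ has a square-summable solution, and as $L\to\infty$}
\begin{equation}
\sum_{|x_u|>L}|\psi(u)|^2\le L^{2-\min(\beta,\gamma)+o(1)} .
\label{eq:tail}
\end{equation}

The facts recalled above turn this into a statement about the spectrum.

\smallskip
\noindent\textbf{Corollary.} \textit{Almost surely $H$ has no absolutely continuous spectrum, also when $U=0$. If $U_u$ has a probability density, however narrow, then $H$ almost surely has pure point spectrum.}
\smallskip

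For the second claim, condition on everything except $U_o$, apply the Simon-Wolff theorem, and pass from $o$ to all nodes.

The next result concerns finite networks, the setting of the simulations. We write $|I|$ for the Lebesgue measure of $I$.

\smallskip
\noindent\textbf{Theorem 2.} \textit{Let $U=0$ and $s>0$.}

\textit{(a) Let $I\subset\mathbb R$ be compact with $|I|>0$, and draw $E$ uniformly from $I$. Then}
\begin{equation}
\liminf_{N\to\infty}\PP\Big(\operatorname{dist}(E,\operatorname{spec}H)\ge\frac{s}{2N}\Big)\ge e^{-s\nu(I)/|I|}.
\label{eq:gap}
\end{equation}

\textit{(b) Fix $\delta,E_0>0$. Count the simple eigenvalues in $[-E_0,E_0]$ that lie at least $s/N$ from all others and whose normalized eigenvector has weight less than $1-\delta$ on every arc of length $\delta N$. Their expected number is $o(N)$.}
\smallskip

The right side of Eq.~\eqref{eq:gap} is the Poisson value. Suppose that the rescaled levels $N(\lambda-E)$ converged to a GOE process of positive density for all $E$ in a set of positive measure. Choose a compact subset $I$ of positive measure on which that density is bounded below. The left side would then decay like a Gaussian in $s$, a contradiction. Part (b) adds that only a vanishing fraction of the levels are both well separated and extended, whereas GOE levels typically are both.

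The mechanism can be described heuristically. A node of hidden degree $\kappa$ has most of its spectral weight at energies of order $\pm\sqrt\kappa$, and only $O(1/\kappa)$ in a fixed window. A link therefore contributes about $1/(\kappa_u\kappa_v)$ to the coupling between the two sides of a cut. The links longer than $L$ contribute
\begin{equation}
\EE\sum_{\substack{x_u<0<x_v\\ d_{uv}>L}}\frac{p_{uv}}{\kappa_u\kappa_v}=L^{2-\min(\beta,\gamma)+o(1)} .
\label{eq:heur}
\end{equation}
Without the denominator the sum counts crossing links, and it diverges for $\gamma<3$. With it, the sum converges for every $\gamma>2$.\\

\textit{Discussion} --
For $\beta>2$, the line $\gamma=3$ separates finite clusters from an ultra-small world, but no absolutely continuous spectrum appears on crossing it. The small-world property therefore does not imply extended states. This does not conflict with the data of Ref.~\cite{LGSJ}. At $\gamma=2.21$ the coupling \eqref{eq:heur} decays only as $L^{-0.21}$, so it is plausible that $N=4000$ lies well before the crossover.

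Equation~\eqref{eq:heur} suggests that the true boundary is $\beta=2$ for every $\gamma$, as resonance counting predicts for power-law random hopping \cite{Levitov,Mirlin}. We have proved only the localized side, and we make no claim for $\beta\le2$. Our statements also hold for almost every energy rather than for all. When $U=0$ they do not exclude singular continuous spectrum, or level repulsion on a set of energies of measure zero.\\

\appendix

\textit{Appendix A: Gaps and hubs} --
We work with networks in which some intervals have been emptied, which changes the law very little. Take $M$ disjoint sets of length $a$, choose one uniformly, and delete its nodes. The density of the new law with respect to the old is the number of empty sets divided by $Me^{-a}$. It has mean one and variance at most $e^a/M$, so
\begin{equation}
\text{total variation distance}\le(e^a/M)^{1/2}.
\label{eq:plant}
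\end{equation}
These bounds add when the operation is repeated independently in disjoint regions.

In Appendices A and B the emptied intervals, called \textit{gaps}, are deterministic. We also delete the nodes whose $\kappa$ exceeds a cap, which is at least $2$ and may depend on position. The remaining nodes still form a Poisson process. We assume:

\smallskip
\noindent(G) For every allowed pair $(x,\kappa)$, the interval $[x-2\kappa,x+2\kappa]$ meets at most one gap.
\smallskip

A \textit{cell} is the interval between two consecutive gaps. Let $V$ be the nodes in a finite union of cells. Let $V_1\subset V$ be the nodes in an interval bounded by two gaps of half-width $\ell\ge1$, and put $V_2=V\setminus V_1$. Denote by $d_u\ge\ell$ the distance from $x_u$ to the nearer of the two gap centers. Then $d_{uv}\ge\max(d_u,d_v)$ for $u\in V_1$, $v\in V_2$.

Let $H_V$ be the restriction of $H$ to $V$. Erasing the links between $V_1$ and $V_2$ gives $H_0=A_0+U$. The energy $E$ is uniform on $[-E_0,E_0]$ and independent of the network, and probabilities include this choice. Put $G=(H_V-E)^{-1}$ and $G_0=(H_0-E)^{-1}$.

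The \textit{coordinates} are all the $x_u,\kappa_u,U_u$. If $o$ is present we condition on $\kappa_o$. Constants $C,c>0$ may depend on $\beta,\gamma,\mu,E_0,\kappa_o$, the bound on $U$ and the exponents fixed below. They do not depend on $V$ or on the gaps. We write $\sv_i$ for singular values in decreasing order and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

A \textit{probe} is a linear map $B$ from a real Hilbert space to $\mathbb R^V$ that depends only on the coordinates. It comes with a deterministic bound $\|B^T\delta_u\|^2\le b(x_u,\kappa_u)$ on its rows, and we set
\begin{equation}
\cost(B)=\EE\sum_{u\in V}\frac{b(x_u,\kappa_u)}{\kappa_u}.
\end{equation}
Costs add when probes are placed side by side.

\smallskip
\noindent\textbf{Lemma 1.} \textit{For every probe $B$, every $i\ge1$ and $t>0$,}
\begin{equation}
\PP\big(\sv_i(B^TG_0B)>t/i\big)\le C\cost(B)/t .
\end{equation}

\noindent\textit{Proof.} We start from a standard matrix form of Boole's identity. For any $\tilde B$ that does not depend on $E$,
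\begin{equation}
\int_{\mathbb R}\#\{i:\sv_i(\tilde B^TG_0\tilde B)>t\}\,dE=\frac{2\|\tilde B\|_2^2}{t}.
\label{eq:boole}
\end{equation}
To see this, compute the inertia of $\left(\begin{smallmatrix}H_0-E&\tilde B\\ \tilde B^T&t\end{smallmatrix}\right)$ from each of its two Schur complements. The number of eigenvalues of $\tilde B^TG_0\tilde B$ above $t$ equals the number of eigenvalues of $H_0-\tilde B\tilde B^T/t$ below $E$, minus the same number for $H_0$. This difference integrates to $\operatorname{Tr}\tilde B\tilde B^T/t$. Eigenvalues below $-t$ contribute equally.

To gain the factor $1/\kappa_u$, we approximate each hub by $A_0$ applied to a small vector. Call $u\ne o$ \textit{light} if $\kappa_u\le2$, and \textit{heavy} otherwise. By (G), a heavy node $v$ has no gap within distance $2\kappa_v$ on at least one side. Fix such a side, and let $\mathcal N_v$ be the light nodes on it at distance between $\kappa_v$ and $2\kappa_v$. They lie in the cell of $v$ and satisfy $p_{uv}(1-p_{uv})\ge c$. Their number is Poisson with mean at least $\kappa_v/2$.

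Call $v$ \textit{tested} if $|\mathcal N_v|\ge\kappa_v/4$, which fails with probability at most $e^{-c\kappa_v}$. Put $\xi_{uv}=A_{uv}-p_{uv}$. For tested $v$ define
\begin{equation}
T\delta_v=\frac1{z_v}\sum_{u\in\mathcal N_v}\xi_{uv}\delta_u,\quad z_v=\sum_{u\in\mathcal N_v}p_{uv}(1-p_{uv}),
\end{equation}
so that $z_v\ge c\kappa_v$. For all other nodes put $T\delta_v=0$. Let $R=1-A_0T$. Since $A_{uv}\xi_{uv}=(1-p_{uv})(\xi_{uv}+p_{uv})$, for tested $v$
\begin{equation}
R\delta_v=-\frac1{z_v}\sum_{u\in\mathcal N_v}\xi_{uv}\zeta_{uv},
\label{eq:R}
\end{equation}
where $\zeta_{uv}$ is $A_0\delta_u$ with its entry at $v$ replaced by $1-p_{uv}$.

Condition on the coordinates. For tested $v$, let $\mathcal L_v$ be the link variables between $v$ and $\mathcal N_v$. These families are disjoint, so the columns of $T$ are orthogonal in mean. The same holds for $R$. Indeed, each entry of $R\delta_v$ has mean zero given the links outside $\mathcal L_v$. For $v'\ne v$, the entry of $R\delta_{v'}$ at $y$ involves $\mathcal L_v$ only if $y=v$. So the terms $y\ne v$ of $\langle R\delta_v,R\delta_{v'}\rangle$ have mean zero. The term $y=v$ vanishes if $v'$ is untested, and otherwise it is handled by exchanging $v$ and $v'$.

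By Eq.~\eqref{eq:R}, the conditional mean of $\|R\delta_v\|^2+\|T\delta_v\|^2$ for tested $v$ is at most
\[
C\kappa_v^{-2}\sum_{u\in\mathcal N_v}\Big(1+\sum_{y\ne u,v}p_{uy}\Big).
\]
Light nodes have bounded mean degree, so by the Mecke formula this averages to at most $C/\kappa_v$. For untested nodes the same quantity equals one. Such nodes are light, equal to $o$, or exponentially rare in $\kappa$. Hence
\begin{equation}
\Gamma=\|RB\|_2^2+\|TB\|_2^2+\|1_{\rm light}B\|_2^2
\end{equation}
satisfies $\EE\Gamma\le C\cost(B)$.

Now put $R_E=1-(H_0-E)T=R-UT+ET$. Then $G_0=T+G_0R_E$. Substituting the transpose of this identity into its right side gives
\begin{equation}
G_0=T+T^TR_E+R_E^TG_0R_E .
\end{equation}
The range of $T$ is supported on light nodes. Therefore $B^T(T+T^TR_E)B$ has trace norm at most $C\Gamma$, and its $j$th singular value is at most $C\Gamma/j$. For the last term take $\tilde B=[(R-UT)B,\;TB]$, which does not depend on $E$ and has $\|\tilde B\|_2^2\le C\Gamma$. With $j=\lceil i/2\rceil$,
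\[
\sv_i(B^TG_0B)\le C\Gamma/j+(1+E_0^2)\,\sv_j(\tilde B^TG_0\tilde B).
\]
Equation~\eqref{eq:boole} and Markov's inequality finish the proof. $\square$\\

\textit{Appendix B: A gap is a barrier} --
Fix exponents
\begin{equation}
2<2\sigma<\min(\beta,\gamma),\qquad 1<\tau<2\sigma-1 .
\label{eq:exp}
\end{equation}
Choose $\varepsilon\in(0,1)$ so that $\tau'=2\sigma-\tau-2\varepsilon>1$. Define $w_u^2=\kappa_u^{2\sigma}d_u^{-\tau}$ on $V_1$ and $w_v^2=\kappa_v^{2\sigma}d_v^{-\tau'}$ on $V_2$. Since $f(t)\le t^{-2\sigma}$,
\begin{equation}
p_{uv}\le Cw_u^2w_v^2\,d_u^{-\varepsilon}d_v^{-\varepsilon}\qquad(u\in V_1,\ v\in V_2).
\label{eq:var}
\end{equation}
This controls the fluctuations of the crossing links. Their mean needs a separate factorization.

\smallskip
\noindent\textbf{Lemma 2.} \textit{There are vectors $F_u$ in a real Hilbert space $\mathcal K$ with $\|F_u\|\le w_u$, depending only on $x_u,\kappa_u$ and the two gaps, such that $p_{uv}=C_1\ell^{-\varepsilon}\langle F_u,F_v\rangle$ for $u\in V_1$, $v\in V_2$.}
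\smallskip

\noindent\textit{Proof.} The function $y\mapsto e^{\sigma y}f(e^y)$ is Schwartz, because $0<\sigma<\beta$. Fourier inversion gives
\[
p_{uv}=\int h(\omega)\,(\mu\kappa_u\kappa_v)^{\sigma-i\omega}d_{uv}^{-\sigma+i\omega}\,d\omega
\]
with $h$ Schwartz. Insert a partition of unity $\sum_r\chi(d_{uv}/r)=1$, where $r$ runs over powers of two and $\chi$ is smooth and supported in $[\frac12,2]$.

As a function of $x=x_u-x_v$ on the line or circle, $g=d_{uv}^{-\sigma+i\omega}\chi(d_{uv}/r)$ is Lipschitz, with support of length at most $4r$. By the Cauchy-Schwarz and Plancherel relations, its Fourier transform or series has absolute sum at most
\[
C(\|g\|_\infty+r\|g'\|_\infty)\le C(1+|\omega|)r^{-\sigma}.
\]
Also, $g$ vanishes unless $d_u,d_v\le2r$. Thus
\begin{multline*}
p_{uv}=\sum_{r}r^{-\sigma}1_{\{d_u\le2r\}}1_{\{d_v\le2r\}}\\
\times\int(\kappa_u\kappa_v)^{\sigma-i\omega}e^{ik(x_u-x_v)}\,d\lambda_r(\omega,k),
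\end{multline*}
where the complex measures $\lambda_r$ have total variation at most $C$. Give the factor $r^{-(\tau+\varepsilon)/2}$ to $u$ and $r^{-(\tau'+\varepsilon)/2}$ to $v$. This writes $p_{uv}$ as an inner product in $\bigoplus_rL^2(|\lambda_r|)$. The vector of $u$ has squared norm at most
\[
C\kappa_u^{2\sigma}\sum_{r\ge d_u/2}r^{-\tau-\varepsilon}\le C\ell^{-\varepsilon}w_u^2,
\]
and likewise for $v$. Rescale and take the real part. $\square$

\smallskip
For $a=1,2$, let $B_a$ be the probe with rows $(w_ue_u,F_u)\in\mathbb R^{V_a}\oplus\mathcal K$ for $u\in V_a$, and zero rows elsewhere. Here $e_u$ are basis vectors. Both probes have cost at most $C$, because $\tau,\tau'>1$ and $\EE\kappa^{2\sigma-1}<\infty$. This is where the factor $1/\kappa$ is needed: $\EE\kappa^{2\sigma}$ is infinite for $\gamma\le3$.

\smallskip
\noindent\textbf{Lemma 3.} \textit{Let $Q$ be a probe with $\cost(Q)\le1$. With probability at least $1-C\ell^{-c}$,}
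\begin{align}
\|Q^T(G-G_0)Q\|&\le C\ell^{-c},\label{eq:bar1}\\
\|Q^T(G-G_0)\delta_o\|&\le C\ell^{-c}\,\|B_1^TG_0\delta_o\|,\label{eq:bar2}
\end{align}
\textit{where the second bound assumes $o\in V_1$.}
\smallskip

\noindent\textit{Proof.} We may take $\ell$ large. Put $Z_{uv}=\xi_{uv}/(w_uw_v)$ for $u\in V_1$, $v\in V_2$. By Lemma 2, the crossing links form the block $B_1(Z\oplus C_1\ell^{-\varepsilon})B_2^T$. With $B=[Q,B_1,B_2]$ we can therefore write
\[
H_V=H_0+BYB^T .
\]
The symmetric operator $Y$ couples only the $B_1$ and $B_2$ components. It equals $\sum Z_{uv}(e_ue_v^T+e_ve_u^T)=:Y_Z$ plus a part of norm at most $C_1\ell^{-\varepsilon}$.

Let $\mathcal A=B^TG_0B=D\Sigma D$, where $D=|\mathcal A|^{1/2}$ and $\Sigma$ is the sign of $\mathcal A$. Put $K=DYD$. If $\|K\|\le\frac12$, the resolvent identity gives
\begin{equation}
B^TGB=\mathcal A(1+Y\mathcal A)^{-1}=D\Sigma(1+K\Sigma)^{-1}D .
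\end{equation}
It also gives $B^T(G-G_0)\delta_o=-B^TGB\,Yq$, with $q=B^TG_0\delta_o$. Hence
\begin{align}
\|B^T(G-G_0)B\|&\le2\|D\|^2\|K\|,\label{eq:i}\\
\|B^T(G-G_0)\delta_o\|&\le2\|D\|\,\|DYq\|.\label{eq:ii}
\end{align}
The $B_2$ component of $q$ is zero, so $Yq$ depends only on $q_1=B_1^TG_0\delta_o$.

Given the coordinates, $H_0$ and $E$, the $Z_{uv}$ are independent and centered. By Eq.~\eqref{eq:var} their variances are at most $Cd_u^{-\varepsilon}d_v^{-\varepsilon}$. Writing $\EE'$ for this conditional mean,
\begin{equation}
\EE'\|DY_ZD\|_2^2\le C\Theta^2,\quad
\EE'\|DY_Zq\|^2\le C\ell^{-\varepsilon}\Theta\|q_1\|^2,
\label{eq:mom}
\end{equation}
where $\Theta=\sum_{u\in V}d_u^{-\varepsilon}\langle e_u,|\mathcal A|e_u\rangle$.

To bound $\Theta$, let $X=\sup_i i^{1-\varepsilon/2}\sv_i(\mathcal A)$, so that $\|D\|^2\le X$. Lemma 1, summed over $i=1,2,4,\dots$, gives $\PP(X>t)\le C/t$. By Ky Fan's inequality, any $n$ diagonal entries of $|\mathcal A|$ sum to at most $\sum_{i\le n}\sv_i(\mathcal A)\le CXn^{\varepsilon/2}$. Let $n_r$ count the nodes with $r\le d_u<2r$, for dyadic $r>\ell/2$. Then
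\[
\Theta\le CX\Xi,\qquad \Xi=\sum_rr^{-\varepsilon}n_r^{\varepsilon/2}.
\]
Since $\EE n_r\le Cr$, we have $\EE\Xi\le C\ell^{-\varepsilon/2}$.

Take $t=\ell^{\varepsilon/10}$. Outside an event of probability $C/t$ we have $X\le t$ and $\Xi\le t\ell^{-\varepsilon/2}$, and by Eq.~\eqref{eq:mom} also
\[
\|DY_ZD\|\le t\Theta,\qquad \|DY_Zq\|\le t(\ell^{-\varepsilon}\Theta)^{1/2}\|q_1\|.
\]
Then $\|K\|\le Ct^3\ell^{-\varepsilon/2}\le\frac12$ and $\|DYq\|\le Ct^2\ell^{-3\varepsilon/4}\|q_1\|$. Equations~\eqref{eq:i} and \eqref{eq:ii} give the claims with $c=\varepsilon/10$. $\square$\\

\textit{Appendix C: Proof of Theorem 1} --
We place one barrier at each dyadic scale, discard those that fail, and propagate the amplitude through the rest.

\textit{Placing the barriers.} Fix a large $j_0$, and put $\ell_j=j/10$ for $j\ge j_0$. Choose $r_j$ uniformly from a grid of spacing $2\ell_j$ in $[2^j,\frac43 2^j]$, and empty the two intervals of half-width $\ell_j$ around $\pm r_j$. Equation~\eqref{eq:plant} applies with $a=0.4j$ and $M\ge2^j/j$, so the distances are summable in $j$.

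Also cap the hidden degrees at $(2^{j_0}+|x|)^\alpha$, where $1/(\gamma-1)<\alpha<1$. The expected number of nodes this removes tends to zero as $j_0\to\infty$, and (G) holds for large $j_0$. The total change of law thus tends to zero. It suffices to prove the theorem for the modified network with the $r_j$ fixed, and with $E$ uniform on an arbitrary interval $[-E_0,E_0]$.

Let $\Lambda_j$ be the nodes with $|x_u|<r_j$, and let $\psi_j=(H_{\Lambda_j}-E)^{-1}\delta_o$, extended by zero. Let $W_j$ be the probe $B_1$ for $V_1=\Lambda_j$. Define the amplitude at barrier $j$ by
\[
a_j=\|W_j^T\psi_j\| .
\]
For $i<j$, call the pair $(i,j)$ \textit{good} if
\begin{align}
\|\psi_j-\psi_i\|&\le2^{j/2}a_i,\label{eq:g1}\\
\|W_j^T(\psi_j-\psi_i)\|&\le2^{-\tau/2}a_i,\label{eq:g2}\\
\|W_k^T(\psi_j-\psi_i)\|&\le k\,2^{(j-\tau k)/2}a_i\quad\text{for all }k>j.\label{eq:g3}
\end{align}
Apply Eq.~\eqref{eq:bar2} with $V=\Lambda_j$ and $V_1=\Lambda_i$. For $Q$ take a constant multiple of the probe formed by placing side by side
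\[
2^{-j/2}1_{\Lambda_j},\quad W_j,\quad \frac{2^{(\tau k-j)/2}}{k-j}\,1_{\Lambda_j}W_k\ \ (k>j).
\]
Because $r_k-r_j\ge2^k/3$, the probe $1_{\Lambda_j}W_k$ costs at most $C2^{j-\tau k}$. The total cost is therefore bounded, and
\begin{equation}
\PP\big((i,j)\text{ is not good}\big)\le Ci^{-c}\qquad(j>i).
\label{eq:bad}
\end{equation}

\textit{A chain of good pairs.} The bound \eqref{eq:bad} is not summable, so we route around the failures. The device comes from monotonicity testing \cite{Ergun}. Call $i\ge2j_0$ \textit{sound} if two conditions hold for every power of two $m\le i/2$. Fewer than $m/4$ of the pairs $(i,k)$ with $i<k\le i+m$ fail to be good, and the same is true of the pairs $(k,i)$ with $i-m\le k<i$.

By Markov's inequality, $i$ is unsound with probability at most $Ci^{-c}\ln i$. Hence $\sum_{i\ \rm unsound}1/i$ is almost surely finite. By Kronecker's lemma the unsound indices have density zero.

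Let $i<i'$ be large consecutive sound indices, with $g=i'-i-1=o(i)$ indices between them. If $g=0$, the case $m=1$ shows that $(i,i')$ is good. Otherwise take a power of two $m\in[g,2g)$. Fewer than $g/2$ intermediate indices $k$ fail with $i$, and fewer than $g/2$ fail with $i'$. So for some $k$ both $(i,k)$ and $(k,i')$ are good. Almost surely, then, there is a sequence $i_0<i_1<\cdots$ with every $(i_n,i_{n+1})$ good and $i_n=n+o(n)$.

\textit{Propagation.} Since $\psi_{i_0}$ has finite support, there is a finite random $S\ge a_{i_0}$ with $\|W_k^T\psi_{i_0}\|\le S2^{-\tau k/2}$ for all $k>i_0$. Put
\[
S_n=S+\sum_{p=0}^{n-2}2^{i_{p+1}/2}a_{i_p}.
\]
Write $\psi_{i_n}$ as $\psi_{i_0}$ plus its increments along the chain. Use Eq.~\eqref{eq:g2} for the last increment and Eq.~\eqref{eq:g3} for the others. As $i_n\ge n$,
\[
a_{i_n}\le2^{-\tau/2}a_{i_{n-1}}+i_n2^{-\tau n/2}S_n .
\]
Iterating gives $a_{i_n}\le(1+ni_n)2^{-\tau n/2}S_n$. It follows that
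\[
S_{n+2}\le\big(1+2^{(1-\tau)n/2+o(n)}\big)S_{n+1},
\]
so $S_n$ is bounded because $\tau>1$. Equation~\eqref{eq:g1} now gives
\[
\|\psi_{i_{n+1}}-\psi_{i_n}\|\le2^{(1-\tau)n/2+o(n)} .
\]
Thus $\psi_{i_n}$ converges in $\ell^2$ to some $\psi$. Since $\psi_{i_n}$ is supported in $|x|\le2^{n+o(n)}$, the weight of $\psi$ beyond $L$ is at most $L^{1-\tau+o(1)}$.

All degrees are finite, so $(H-E)\psi=\delta_o$ holds node by node. By essential self-adjointness $\psi$ lies in the domain of $H$. It is unique unless $E$ is one of the countably many eigenvalues. Letting $\tau\uparrow\min(\beta,\gamma)-1$ along a sequence, as Eq.~\eqref{eq:exp} permits, gives Eq.~\eqref{eq:tail}. $\square$\\

\textit{Appendix D: Proof of Theorem 2} --
As in the usual proofs of Poisson statistics \cite{Minami}, we split the system into independent pieces. Fix $m\ge2$ and $\ell\ge1$. Empty $m$ equally spaced intervals of half-width $\ell$, choosing uniformly among $\lfloor N/(2\ell m)\rfloor$ disjoint rotations of this pattern. Cap the hidden degrees at $N^\alpha$, with $\alpha$ as above. By Eq.~\eqref{eq:plant} the law changes by $o(1)$ as $N\to\infty$, and (G) holds for large $N$.

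Given the rotation, the networks inside the $m$ cells are independent and identically distributed. Let $G_\oplus$ be the direct sum of their resolvents, and let $G$ be the resolvent of the whole network. Detach the cells one at a time, applying Eq.~\eqref{eq:bar1} to the probe $N^{-1/2}1$. With probability at least $1-Cm\ell^{-c}$,
\begin{equation}
\|G-G_\oplus\|\le Cm\ell^{-c}N .
\label{eq:split}
\end{equation}
The same holds for $E$ uniform in $I$, with a constant depending on $I$.

(a) The event in Eq.~\eqref{eq:gap} is $\|G\|\le2N/s$. Fix $s'>s$. For large $\ell$, this event follows from Eq.~\eqref{eq:split} together with $\|G_\oplus\|\le2N/s'$.

Let $\pi(E)$ be the probability that a given cell has an eigenvalue within $s'/2N$ of $E$, and let $\bar\pi$ be its average over $I$. By independence and Jensen's inequality, $\|G_\oplus\|\le2N/s'$ has probability at least $(1-\bar\pi)^m$. Each eigenvalue of the cell within $s'/2N$ of $I$ excludes energies of measure at most $s'/N$. The cell converges locally to the network on the line, and $I$ is closed. The expected number of these eigenvalues is therefore at most $(\nu(I)+o(1))N/m$, and
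\[
\limsup_{N\to\infty}\bar\pi\le\frac{s'\nu(I)}{m|I|}.
\]
Now let $\ell\to\infty$, then $s'\downarrow s$, and then $m\to\infty$.

(b) Take $m\ge1/\delta$, and draw $E$ uniformly from $[-E_0-1,E_0+1]$. Suppose that $\lambda$ is simple and at least $s/N$ from the other eigenvalues, and that $E=\lambda+d$ with $0<d<s/2N$. Then $-1/d$ is the lowest eigenvalue of $G$, and all others are at least $-1/(3d)$. The separation is at least $N/s$.

If Eq.~\eqref{eq:split} holds and $\ell$ is large, Weyl's inequality shows that the lowest eigenvalue of $G_\oplus$ is simple. Its eigenvector is then supported in one cell. By the Davis-Kahan theorem, the eigenvector of $\lambda$ is within $Csm\ell^{-c}$ of it. For large $\ell$ it thus has weight at least $1-\delta$ on that cell.

So the event that $E$ lies in $(\lambda,\lambda+s/2N)$ for one of the counted eigenvalues $\lambda$ has probability at most $Cm\ell^{-c}+o(1)$. This bound also holds for the unmodified network. These intervals are disjoint, so the expected count is at most $C(N/s)(m\ell^{-c}+o(1))$. Letting $\ell\to\infty$ after $N\to\infty$ finishes the proof. $\square$

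\end{document}
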